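\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}
\renewcommand{\baselinestretch}{1.2}

\begin{document}

\title[Failure of diffusive search with resetting]
{The probability that diffusive search with resetting misses a random target in $\mathbb{R}^d$--an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{60J65, 60K05}
\keywords{random target, diffusive search, resetting, independent trials, logarithmic asymptotics}

\begin{abstract}
A Brownian motion in $\mathbb{R}^d$ with diffusion coefficient $D$ is returned to the origin at rate $r$ while it searches for a random target. Pinsky proved by spectral methods that if the target has a density of the form $e^{-(B+o(1))|a|^l}$ as $|a|\to\infty$, with $B,l>0$, then the probability $F(t)$ that it is still undiscovered at time $t$ satisfies
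$$
\lim_{t\to\infty}\frac{\log F(t)}{(\log t)^l}=-B\Big(\frac D{2r}\Big)^{\frac l2}.
$$
We give a short proof that treats all $d\ge1$ and all $l>0$ at once. It uses union bounds, Markov's inequality, the symmetry of Brownian motion and the Laplace transform of a one-dimensional passage time. It also shows that the target need not have a density: only the tail of its distance from the origin matters.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

A search that is going badly can often be improved by starting it over. The standard model of this effect is Brownian motion with Poissonian resetting, introduced by Evans and Majumdar \cite{EM1} and extended by them to all dimensions in \cite{EM2}. The large literature that followed is surveyed in \cite{EMS}. For a randomly placed target, Pinsky \cite{Pin} determined, on the logarithmic scale, the probability that the search has not succeeded by a large time $t$. The purpose of this note is to give an elementary proof of his theorem.

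We construct the model as follows. Fix $d\ge1$ and $D,r>0$. Let $W_1,W_2,\dots$ be Brownian motions in $\mathbb{R}^d$ started from $0$, with generator $\frac D2\Delta$, and let $T_1,T_2,\dots$ be exponential random variables with rate $r$, all of these being independent. Put $S_0=0$ and $S_n=T_1+\dots+T_n$. The position of the searcher is
$$
X(t)=W_n(t-S_{n-1}),\qquad S_{n-1}\le t<S_n.
$$
We call the path $\{W_n(s):0\le s<T_n\}$ the $n$th \emph{run}. Fix a detection radius $\epsilon_0>0$ if $d\ge2$, and set $\epsilon_0=0$ if $d=1$. A target at $a\in\mathbb{R}^d$ is found at time
$$
\tau_a=\inf\{t\ge0:|X(t)-a|\le\epsilon_0\}.
$$
If the target has distribution $\mu$, the probability of failure up to time $t$ is
$$
F(t)=\int_{\mathbb{R}^d}P(\tau_a>t)\,\mu(da).
$$
Throughout, we write
$$
\kappa=\sqrt{2r/D}.
$$

The only earlier proof of the asymptotics of $F(t)$ that we know of is the one in \cite{Pin}. It shows that the semigroup of the process killed at the target is compact, computes the principal eigenvalue $\lambda(a)$ and its eigenfunction, and writes $P(\tau_a>t)=c(a,t)e^{-\lambda(a)t}$. The factor $c(a,t)$ is controlled uniformly in $t$ through a tightness estimate for the process conditioned on survival. These steps are carried out once for $d=1$, and again, with Bessel processes, for $d\ge2$. The integral over $a$ is then treated by Laplace's method. We use none of these steps. On the other hand, we do not recover the spectral results of \cite{Pin}, or the exact asymptotics given there for fixed $a$.

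Our starting point, that the runs are independent trials, is not new. Evans and Majumdar \cite[Section 3.4.1]{EM2} explain the behavior of $P(\tau_a>t)$ heuristically by replacing the number of runs by $rt$. Linn and Lawley \cite{LL} describe the search time under frequent resetting in terms of the success probability of one run, and D\c{e}bicki, Hashorva and Michna \cite{DHM} decompose into runs to get an exact series for $P(\tau_a>t)$ when $d=1$. The dominant role of distances near $\kappa^{-1}\log t$ appears in a formal calculation in \cite[Section 4]{EMS}, for an exponentially distributed distance on the line. Repeated trials whose success probability depends on a random parameter have also been studied rigorously for restarted jobs and retransmissions \cite{AFLRS,JT}. What we add is a pair of crude inequalities, valid for all $a$ and $t$, that turn this picture into a proof.

As a by-product, we locate the distance that the search reaches by time $t$ up to a bounded error. This is not needed for the main theorem.

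\begin{proposition}\label{front}
Let $d\ge1$ and $b_t=\frac1\kappa\big(\log t-\frac{d-1}2\log\log t\big)$. Then, for points $a_t\in\mathbb{R}^d$,
$$
\lim_{t\to\infty}P(\tau_{a_t}>t)=
\begin{cases}0,&\text{if } |a_t|-b_t\to-\infty;\\ 1,&\text{if } |a_t|-b_t\to\infty.\end{cases}
$$
\end{proposition}

This slightly sharpens \cite[Proposition 2]{Pin}, where for $d\ge2$ the first case is proved with $\frac{d-1}2$ replaced by any larger constant.

Here is the main result. Its first assertion is \cite[Theorem 1]{Pin}.

\begin{theorem}\label{main}
Let $d\ge1$ and $B,l>0$. If $\mu$ has a density $f$ with
\begin{equation}\label{density}
\lim_{|a|\to\infty}\frac{\log f(a)}{|a|^l}=-B,
\end{equation}
then
\begin{equation}\label{limit}
\lim_{t\to\infty}\frac{\log F(t)}{(\log t)^l}=-B\Big(\frac D{2r}\Big)^{\frac l2}.
\end{equation}
More generally, \eqref{limit} holds for every probability measure $\mu$ with
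\begin{equation}\label{tail}
\lim_{x\to\infty}\frac{\log\mu(|a|>x)}{x^l}=-B.
\end{equation}
\end{theorem}

\begin{example}
Any centered Gaussian distribution whose covariance matrix has largest eigenvalue $\sigma^2>0$ satisfies \eqref{tail} with $l=2$ and $B=\frac1{2\sigma^2}$, although only the isotropic ones satisfy \eqref{density}. For all of them, $\log F(t)\sim-\frac D{4r\sigma^2}(\log t)^2$.
\end{example}

We now state the two inequalities behind the theorem. Given $a$, call a run \emph{successful} if it meets the closed ball of radius $\epsilon_0$ about $a$. The runs succeed independently, with a common probability that we denote by $p(a)$. The first inequality says that the outcome of the search is decided by the size of $tp(a)$.

\begin{proposition}\label{trials}
For all $a\in\mathbb{R}^d$ and $t>0$,
\begin{equation}\label{trialsbound}
1-(1+rt)p(a)\le P(\tau_a>t)\le 3e^{-rtp(a)/7}.
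\end{equation}
\end{proposition}

The second identifies $p(a)$ up to a polynomial factor.

\begin{proposition}\label{onerun}
There is a constant $c=c(d,\epsilon_0)\in(0,1]$ such that for all $a\in\mathbb{R}^d$,
\begin{equation}\label{onerunbound}
c(1+|a|)^{-d}e^{-\kappa|a|}\le p(a)\le e^{-\kappa(|a|-\epsilon_0)}.
\end{equation}
\end{proposition}

\begin{remark}
Neither the constant $7$ nor the power $d$ is optimal. Such losses shift the critical distance $\kappa^{-1}\log t$ by only $O(\log\log t)$, which has no effect on \eqref{limit}. This is why the principal eigenvalue can be avoided, and why the limit does not involve $d$ or $\epsilon_0$.
\end{remark}

Propositions \ref{trials} and \ref{onerun} are proved in Sections \ref{sec:trials} and \ref{sec:onerun}, and Theorem \ref{main} is deduced from them in Section \ref{sec:main}. Proposition \ref{front} is left to Section \ref{sec:front}.

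\section{Proof of Proposition \ref{trials}}\label{sec:trials}

If $\tau_a\le t$, then for some $n$ the $n$th run is successful and $S_{n-1}\le t$. The $n$th run is independent of $S_{n-1}$, and the number of resets in $(0,t]$ is Poisson with mean $rt$. Hence
$$
P(\tau_a\le t)\le p(a)\sum_{n=1}^\infty P(S_{n-1}\le t)=(1+rt)p(a),
$$
which is the lower bound.

If $\tau_a>t$ and $n\ge1$, then either the first $n$ runs all fail or $S_n>t$. Since $Ee^{rS_n/2}=2^n$, Markov's inequality gives
$$
P(\tau_a>t)\le(1-p(a))^n+2^ne^{-rt/2}.
$$
For $n=\lceil rt/2\rceil$, the right hand side is at most $e^{-rtp(a)/2}+2e^{-(1-\log2)rt/2}$. The upper bound follows because $\frac{1-\log2}2>\frac17$ and $p(a)\le1$.
\hfill$\square$

\section{Proof of Proposition \ref{onerun}}\label{sec:onerun}

If $|a|\le\epsilon_0$, then $p(a)=1$ and there is nothing to prove. So let $|a|>\epsilon_0$. The component $Z=W_1\cdot a/|a|$ is a one-dimensional Brownian motion with variance $Ds$ at time $s$. Its first passage time $H_x$ to a level $x>0$ has the classical Laplace transform $Ee^{-rH_x}=e^{-\kappa x}$ \cite[Section 2.8]{KS}. Since $T_1$ is exponential and independent of $Z$, this says that
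\begin{equation}\label{level}
P(H_x<T_1)=e^{-\kappa x}.
\end{equation}
If the first run is successful, then $Z$ reaches $|a|-\epsilon_0$ before time $T_1$. Thus \eqref{level} gives the upper bound.

For the lower bound, cover the sphere $\Sigma=\{y:|y|=|a|\}$ by $m$ closed balls of radius $\epsilon_0$ with centers on $\Sigma$. If $d=1$, we can take $m=2$. If $d\ge2$, take as centers a maximal subset of $\Sigma$ whose points are more than $\epsilon_0$ apart. The balls of radius $\epsilon_0/2$ about these points are disjoint and lie in $\{|y|\le|a|+\epsilon_0/2\}$, so comparing volumes gives $m\le(1+2|a|/\epsilon_0)^d$. In either case, $m\le c^{-1}(1+|a|)^d$ for a suitable $c=c(d,\epsilon_0)\in(0,1]$.

If $Z$ reaches $|a|$ before time $T_1$, then by continuity the first run meets $\Sigma$, and so it meets one of the $m$ balls. The law of $W_1$ is invariant under orthogonal maps, so each ball is met with probability $p(a)$. By \eqref{level} and the union bound, $e^{-\kappa|a|}\le m\,p(a)$.
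\hfill$\square$

\section{Proof of Theorem \ref{main}}\label{sec:main}

We first check that \eqref{density} implies \eqref{tail}. For $\eta\in(0,\frac B2)$ and all large $x$, \eqref{density} gives
$$
e^{-(B+\eta)(x+1)^l}\le\mu(|a|>x)\le e^{-(B-2\eta)x^l}\int_{\mathbb{R}^d}e^{-\eta|a|^l}da.
$$
The left inequality comes from integrating $f$ over $\{x<|a|<x+1\}$, which has volume at least one. Since $\eta$ is arbitrary, \eqref{tail} follows.

Now let $\rho_t=\kappa^{-1}\log t$ and fix $\delta\in(0,1)$. By \eqref{onerunbound}, for $t>1$,
$$
\begin{aligned}
p(a)&\le e^{\kappa\epsilon_0}\,t^{-1-\delta},&&\text{if } |a|>(1+\delta)\rho_t;\\
p(a)&\ge c(1+\rho_t)^{-d}\,t^{-1+\delta},&&\text{if } |a|\le(1-\delta)\rho_t.
\end{aligned}
$$
Insert these bounds into \eqref{trialsbound}. For all large $t$, we get $P(\tau_a>t)\ge\frac12$ throughout the first region, and $P(\tau_a>t)\le\exp(-t^{\delta/2})$ throughout the second. Integrating against $\mu$ yields
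\begin{equation}\label{sandwich}
\tfrac12\,\mu\big(|a|>(1+\delta)\rho_t\big)\le F(t)\le\mu\big(|a|>(1-\delta)\rho_t\big)+\exp(-t^{\delta/2}).
\end{equation}
Since $t^{\delta/2}/\rho_t^{\,l}\to\infty$, it follows from \eqref{tail} and \eqref{sandwich} that
$$
-B(1+\delta)^l\le\liminf_{t\to\infty}\frac{\log F(t)}{\rho_t^{\,l}}\le\limsup_{t\to\infty}\frac{\log F(t)}{\rho_t^{\,l}}\le-B(1-\delta)^l.
$$
Let $\delta\to0$. As $\rho_t^{\,l}=(\frac D{2r})^{l/2}(\log t)^l$, this proves \eqref{limit}.
\hfill$\square$

\section{Proof of Proposition \ref{front}}\label{sec:front}

Here, and only here, we need the correct polynomial factor in $p(a)$. If $d=1$, then $p(a)=e^{-\kappa|a|}$ by \eqref{level}. If $d\ge2$ and $|a|\ge\epsilon_0$, then $p(a)$ is the Laplace transform at $r$ of the time at which Brownian motion hits a ball. This is known to be
$$
p(a)=\Big(\frac{\epsilon_0}{|a|}\Big)^\nu\frac{K_\nu(\kappa|a|)}{K_\nu(\kappa\epsilon_0)},\qquad\nu=\frac{d-2}2;
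$$
see \cite{K} or \cite[(58)]{EM2}. The modified Bessel function $K_\nu$ is positive and continuous on $(0,\infty)$, and $K_\nu(x)\sim\sqrt{\pi/(2x)}\,e^{-x}$ as $x\to\infty$ \cite[9.7.2]{AS}. Thus, in every dimension, $p(a)/g(|a|)$ is bounded away from $0$ and $\infty$ on $\mathbb{R}^d$, where
$$
g(x)=(1+x)^{-\frac{d-1}2}e^{-\kappa x}.
$$
By the definition of $b_t$, we have $tg(b_t)\to\kappa^{(d-1)/2}$. Moreover, for large $t$, we have $g(x)\le g(b_t)e^{-\kappa(x-b_t)}$ when $x\ge b_t$, and the reverse inequality when $0\le x\le b_t$. Hence $tp(a_t)\to\infty$ if $|a_t|-b_t\to-\infty$, and $tp(a_t)\to0$ if $|a_t|-b_t\to\infty$. Both assertions now follow from \eqref{trialsbound}.
\hfill$\square$

\end{document}
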